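\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bcp}{\mathbb C\mathbb P}
\newcommand{\mL}{\mathcal L}
\newcommand{\am}{\langle\alpha,\mu\rangle}

\begin{document}

\title[K\"ahler--Ricci solitons on weighted projective spaces]{Explicit K\"ahler--Ricci Solitons on Weighted Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Legendre and T{\o}nnesen-Friedman that the K\"ahler--Ricci soliton of a weighted projective plane is Fubini--Study, Calabi or orthotoric, according to the number of distinct weights. One symplectic potential, built from a divided difference of the exponential function, covers the three cases. The same computation gives the soliton of a weighted projective space of any dimension.
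\end{abstract}

\maketitle

\section{The soliton problem on weighted projective spaces}

A K\"ahler structure $(g,\omega,J)$ on a compact orbifold is called a K\"ahler--Ricci soliton when its Ricci form $\rho$ satisfies
\begin{equation}\label{KRS}
\rho-\lambda\omega=\mL_X\omega
\end{equation}
for some constant $\lambda>0$ and some holomorphic vector field $X$. We study this equation on the weighted projective space $\bcp^n_k$, whose weights $k=(k_0,\dots,k_n)$ are positive integers with greatest common divisor $1$. Throughout, $n\geq2$.

Solitons exist on toric Fano manifolds by Wang--Zhu~\cite{WZ} and on toric Fano orbifolds by Shi--Zhu~\cite{SZ}. They are unique up to automorphisms and scale~\cite{TZ,LZ}. These results give no formula for the metric. For weighted projective planes, Legendre and T{\o}nnesen-Friedman~\cite{LTF} found one by means of the theory of Hamiltonian $2$--forms~\cite{ACG,ACGT}. That theory has since produced explicit non-compact solitons in all dimensions, in work of Apostolov--Cifarelli~\cite{AC} and Cifarelli~\cite{C}.

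Our purpose is to give a simpler proof of the main result of~\cite{LTF}.

\begin{theorem}[{\cite[Theorem 1.1]{LTF}}]\label{theoPlane}
According as the weights take one, two or three different values, the K\"ahler--Ricci soliton of $\bcp^2_k$ is the Fubini--Study metric, a Calabi metric or an orthotoric metric. In each case it carries a non-parallel Hamiltonian $2$--form and has an explicit expression.
\end{theorem}

The expressions are \eqref{solCalabi} and \eqref{solOrtho} below. The introduction of~\cite{LTF} raises the same problem in higher dimension, and anticipates that a much more delicate argument would be needed. Our computation does not depend on the dimension, so it solves that problem as well; see Theorem~\ref{theoSpace}.

\subsection{Technical introduction}

In~\cite{LTF}, the trace of \eqref{KRS} is reduced to two boundary value problems for ODEs. For distinct weights, each of them determines the soliton vector field as a function of a parameter of the moment triangle, and an asymptotic analysis shows that the graphs of these two functions cross~\cite[\S6.2]{LTF}. The case of two equal weights has a separate construction, as a limit of trapezoids.

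We go in the opposite order. We first fix the soliton vector field, by minimizing a convex function. We then use the values of its Hamiltonian at the vertices of the moment simplex as the parameters of the ansatz. With this choice there is no ODE to solve and nothing to match.

Let $\Delta_m=\{\mu\in\bR^{m+1}\,|\,\mu_i\geq0,\ \sum_{i=0}^m\mu_i=1\}$ and put
\[
E(a_0,\dots,a_m)=\int_{\Delta_m}e^{\langle a,\mu\rangle}\,d\mu_1\cdots d\mu_m,\qquad E(a_0)=e^{a_0}.
\]
This function is entire, symmetric, and positive for real arguments. For $\alpha\in\bR^{n+1}$ and $\mu\in\Delta:=\Delta_n$, define
\begin{equation}\label{defs}
h(z)=E(\alpha,z),\qquad
R_i(z)=\int_0^z\frac{\partial\log h}{\partial\alpha_i}(s)\,ds,\qquad
q(z)=\sum_{i=0}^n\mu_i\prod_{l\neq i}(z-\alpha_l).
\end{equation}
Denote by $\xi_1,\dots,\xi_n$ the roots of the monic polynomial $q$. We will see that they are real.

\begin{theorem}\label{theoSpace}
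There is a unique $\alpha\in\bR^{n+1}$ such that $\nabla E(\alpha)=k$. For this $\alpha$, the K\"ahler--Ricci soliton of $\bcp^n_k$ has symplectic potential
\begin{equation}\label{potential}
\phi=\frac12\sum_{i=0}^n\frac{\mu_i}{k_i}\,v_i,\qquad\text{where}\quad
v_i=\log\mu_i-\sum_{j=1}^nR_i(\xi_j).
\end{equation}
The soliton carries a non-parallel Hamiltonian $2$--form. It is the Fubini--Study metric if all weights are equal, and it is orthotoric if they are pairwise distinct.
\end{theorem}

As in~\cite{LTF}, the metric is explicit in terms of finitely many constants which solve a transcendental equation.

Several ingredients are known. The equation for $\alpha$ is the Tian--Zhu condition on the soliton vector field~\cite{TZ}, in its toric form~\cite{WZ,Do}; in \cite[\S4]{LTF} this condition is compared with the ODEs on quadrilaterals. The $\xi_j$ are Jacobi's elliptic coordinates, which describe the Fubini--Study and Bochner-flat metrics in~\cite{Br,ACG,ACGT}. Potentials written as sums of integrals up to the $\xi_j$ come from~\cite{ACG} and are applied to solitons in~\cite{AC,C}. Finally, $E$ is the Hermite--Genocchi integral for the divided differences of the exponential~\cite{dB}. What we add is the choice of $\alpha$ as the nodes of both the elliptic coordinates and the divided difference.

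Section~\ref{sectBG} states the general facts that we quote. These include no existence theorem for solitons and no result of~\cite{LTF}. Section~\ref{sectSimplex} contains the computation, and Section~\ref{sectWPS} deduces the two theorems.

\section{Background on toric K\"ahler metrics}\label{sectBG}

Write the coordinates of $\bC^{n+1}$ as $\sqrt{2L_i}\,e^{\sqrt{-1}\theta_i}$. Then $M=\bcp^n_k$ is the quotient of the ellipsoid $S=\{\sum k_iL_i=1\}$ by the circle generated by $\sum k_i\partial/\partial\theta_i$. The functions $\mu_i=k_iL_i$ form a moment map $M\to\Delta$ for the residual torus $T$. Over the interior $\mathring\Delta$, the reduced symplectic form is
\[
\omega=\sum_{i=1}^nd\mu_i\wedge dt_i,\qquad t_i=\frac{\theta_i}{k_i}-\frac{\theta_0}{k_0}.
\]
We use $\mu_1,\dots,\mu_n$ as coordinates on $\Delta$. A function $\phi$ on $\mathring\Delta$ with positive definite Hessian $(\phi_{ij})=(\phi^{ij})^{-1}$ is the \emph{symplectic potential} of the K\"ahler metric
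\[
g_\phi=\sum_{i,j=1}^n\bigl(\phi_{ij}\,d\mu_i\,d\mu_j+\phi^{ij}\,dt_i\,dt_j\bigr)
\]
on $\mathring\Delta\times\bR^n$. The metric obtained by reduction from $\bC^{n+1}$ has potential $\phi_o=\frac12\sum_{i=0}^nL_i\log L_i$, see~\cite{G,Ab}. For $k=(1,\dots,1)$ it is the Fubini--Study metric.

\begin{proposition}[{\cite[Theorem 2]{Ab}}; see also {\cite[Lemma 2]{ACGT}}]\label{propAbreu}
Suppose that $\Hess\phi>0$ on $\mathring\Delta$, that $\phi-\phi_o$ is smooth on $\Delta$, and that $\mu_0\cdots\mu_n\det\Hess\phi$ is smooth and positive on $\Delta$. Then $g_\phi$ extends to an $\omega$--compatible K\"ahler metric on $M$.
\end{proposition}

The resulting complex orbifold is equivariantly biholomorphic to $\bcp^n_k$ by~\cite[Theorem 9.4]{LT}.

Put $\lambda=\sum k_i$, so that $k/\lambda$ is the point of $\Delta$ at which every $L_i$ equals $1/\lambda$. By~\cite{G,Ab}, we have
\[
\rho=\tfrac12dd^c\log\det\Hess\phi\quad\text{and}\quad\omega=dd^c\psi,\qquad\text{where}\quad\psi=d\phi(\mu-k/\lambda)-\phi .
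\]
Moreover, an affine function $f$ of $\mu$ has holomorphic gradient, and $\mL_{\grad f}\,\omega=dd^cf$. Hence $g_\phi$ solves \eqref{KRS}, with $X=\frac12\grad\am$, provided that
\begin{equation}\label{MA}
\log\det\Hess\phi-2\lambda\psi=\am+\mathrm{const}.
\end{equation}

It suffices to exhibit one solution, because of the orbifold version of the Tian--Zhu uniqueness theorem.

\begin{proposition}[{\cite[Theorems 1.1 and 1.2]{LZ}}]\label{propUnique}
Up to biholomorphism and scale, $\bcp^n_k$ has at most one K\"ahler--Ricci soliton.
\end{proposition}

In~\cite[Theorem 1.2]{LZ}, the Killing field of the soliton is assumed to lie in the Lie algebra of $T$. An automorphism arranges this, since $T$ is a maximal compact torus of the automorphism group and such tori are conjugate.

\begin{definition}[{\cite{ACG,ACGT}}]\label{defTypes}
The metric $g_\phi$ is \emph{orthotoric} if there are coordinates $\xi_1,\dots,\xi_n$ on $\mathring\Delta$, whose elementary symmetric functions are affine coordinates, and functions $F_j$ of one variable such that
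\[
\Hess\phi=\sum_{j=1}^n\frac{\prod_{l\neq j}(\xi_j-\xi_l)}{F_j(\xi_j)}\,d\xi_j^2 .
\]
When $n=2$, it is a \emph{Calabi metric} if there are coordinates $x>0$ and $y$ on $\mathring\Delta$, with $(x,xy)$ affine coordinates, such that $\Hess\phi=x\,dx^2/A(x)+x\,dy^2/B(y)$.
\end{definition}

A real $(1,1)$--form $\Phi$ is \emph{Hamiltonian} if, for every vector field $Y$,
\begin{equation}\label{ham}
2\nabla_Y\Phi=d\tr\Phi\wedge(JY)^\flat-d^c\tr\Phi\wedge Y^\flat .
\end{equation}
The next statement is the case of maximal order of the theorem in the introduction of~\cite{ACG}.

\begin{proposition}[\cite{ACG}]\label{propACG}
If $g_\phi$ is orthotoric, then $\Phi=\sum_j\xi_j\,d\xi_j\wedge\omega(\partial/\partial\xi_j,\cdot)$ is a Hamiltonian $2$--form on $\mathring\Delta\times\bR^n$, with trace $\sum_j\xi_j$.
\end{proposition}

\section{K\"ahler--Ricci solitons on simplices}\label{sectSimplex}

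\subsection{The soliton vector}

\begin{lemma}\label{lemVector}
The map $\nabla E:\bR^{n+1}\to(0,\infty)^{n+1}$ is a bijection. If $k=\nabla E(\alpha)$, then $k_i=k_l$ if and only if $\alpha_i=\alpha_l$.
\end{lemma}

\begin{proof}
The function $E$ is strictly convex, so $\nabla E$ is injective, and the components $\int_\Delta\mu_ie^{\am}$ of $\nabla E$ are positive. Let $k\in(0,\infty)^{n+1}$. A non-zero $\beta\in k^\perp$ has a positive entry, so $\langle\beta,\mu\rangle>0$ near a vertex of $\Delta$, and $E(s\beta)\to\infty$ as $s\to+\infty$. Being convex, $E|_{k^\perp}$ therefore attains a minimum, where $\nabla E=ck$ with $c>0$. Subtracting $\log c$ from every coordinate of the minimum point gives a preimage of $k$.

The bijection $\nabla E$ commutes with permutations of the coordinates. So a transposition fixes $k$ if and only if it fixes $\alpha$.
\end{proof}

For the rest of this section, $\alpha\in\bR^{n+1}$ is arbitrary. We set $k=\nabla E(\alpha)$, $\lambda=\sum k_i$ and $L_i=\mu_i/k_i$, without requiring the $k_i$ to be integers.

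\begin{lemma}\label{lemH}
The functions in \eqref{defs} satisfy
\begin{equation}\label{twoIdentities}
(z-\alpha_i)R_i'(z)=1-\frac{k_i}{h(z)}\qquad\text{and}\qquad
\sum_{i=0}^nR_i(z)=z-\log\frac{h(z)}{h(0)}.
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $\Delta_{n+1}$ by splitting the coordinate $\mu_i$ of $\mu\in\Delta$ into $\mu_i-s$ and $s$. This gives $h(z)=\int_\Delta e^{\am}\int_0^{\mu_i}e^{s(z-\alpha_i)}\,ds\,d\mu$, that is,
\begin{equation}\label{recursion}
(z-\alpha_i)E(\alpha,z)=E(\alpha_0,\dots,\alpha_{i-1},z,\alpha_{i+1},\dots,\alpha_n)-E(\alpha).
\end{equation}
Differentiating in $\alpha_i$ yields $(z-\alpha_i)\,\partial h/\partial\alpha_i-h=-k_i$, which is the first identity. Adding $c$ to all the arguments of $E$ multiplies it by $e^c$, so $h'+\sum_i\partial h/\partial\alpha_i=h$. Divide by $h$ and integrate to get the second.
\end{proof}

\subsection{Elliptic coordinates}

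Let $p(z)=\prod_{i=0}^n(z-\alpha_i)$. Suppose first that the $\alpha_i$ are distinct. By Lagrange interpolation, the non-leading coefficients of $q$ are affine coordinates on $\Delta$, and
\[
\mu_i\,p'(\alpha_i)=q(\alpha_i)=\prod_j(\alpha_i-\xi_j).
\]
For $\mu\in\mathring\Delta$, the polynomial $q$ therefore changes sign between consecutive $\alpha_i$. Its roots $\xi_1<\dots<\xi_n$ are thus real, simple and different from the $\alpha_i$, and they form coordinates on $\mathring\Delta$. From the last formula and from $q/p=\sum_i\mu_i/(z-\alpha_i)$ we get
\begin{equation}\label{elliptic}
\frac{d\mu_i}{\mu_i}=\sum_j\frac{d\xi_j}{\xi_j-\alpha_i},\qquad
\sum_i\frac{\mu_i}{\xi_j-\alpha_i}=0,\qquad
\sum_i\frac{\mu_i}{(\xi_j-\alpha_i)(\xi_l-\alpha_i)}=c_j\delta_{jl},
\end{equation}
where $c_j=-q'(\xi_j)/p(\xi_j)>0$. For the third identity, subtract two instances of the second if $j\neq l$, and differentiate $q/p$ at $\xi_j$ if $j=l$. In particular,
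\begin{equation}\label{FS}
\sum_{i=0}^n\frac{d\mu_i^2}{\mu_i}=\sum_{j=1}^nc_j\,d\xi_j^2 .
\end{equation}

By continuity, the $\xi_j$ are real for all $(\alpha,\mu)\in\bR^{n+1}\times\Delta$. The coefficient of $z^{n-1}$ in $q$ shows that
\begin{equation}\label{trace}
\sum_j\xi_j=\sum_i\alpha_i-\am .
\end{equation}

\begin{lemma}\label{lemSmooth}
The functions $\sum_jR_i(\xi_j)$ and $\sum_j\log h(\xi_j)$ are smooth on $\bR^{n+1}\times\Delta$.
\end{lemma}

\begin{proof}
Let $f$ be $R_i$ or $\log h$. As $E$ is entire and positive at real points, $f$ is holomorphic in $(\alpha,z)$ near $\bR^{n+2}$. Near a given $(\alpha,\mu)$, we have $\sum_jf(\xi_j)=\frac1{2\pi\sqrt{-1}}\oint f\,q'/q\,dz$, where the contour is a fixed thin rectangle around a real interval containing the roots. This integral is smooth in $(\alpha,\mu)$.
\end{proof}

\subsection{The soliton equation}

\begin{proposition}\label{propMain}
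For every $\alpha\in\bR^{n+1}$, the function $\phi$ in \eqref{potential} has positive definite Hessian on $\mathring\Delta$, satisfies
\begin{equation}\label{det}
\det\Hess\phi=\Bigl(2^n\prod_{i=0}^n\mu_i\prod_{j=1}^nh(\xi_j)\Bigr)^{-1},
\end{equation}
and solves \eqref{MA}. If the $\alpha_i$ are distinct, then $g_\phi$ is orthotoric with $F_j=-2ph$ for all $j$.
\end{proposition}

\begin{proof}
Suppose first that the $\alpha_i$ are distinct. The first identities of \eqref{twoIdentities} and \eqref{elliptic} give
\[
dv_i=\sum_j\frac{k_i\,d\xi_j}{(\xi_j-\alpha_i)\,h(\xi_j)} .
\]
By the second identity of \eqref{elliptic}, $\sum_iL_i\,dv_i=0$. Since $\phi=\frac12\sum_iL_iv_i$, it follows that
\begin{equation}\label{dphi}
d\phi=\frac12\sum_iv_i\,dL_i .
\end{equation}
Differentiating again and using the first and third identities of \eqref{elliptic}, we obtain
\begin{equation}\label{hess}
\Hess\phi=\frac12\sum_idv_i\otimes dL_i=\sum_j\frac{c_j}{2h(\xi_j)}\,d\xi_j^2 .
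\end{equation}
This is positive definite and orthotoric, with $F_j=-2ph$. In the coordinates $\mu_1,\dots,\mu_n$, the form \eqref{FS} has matrix $(\delta_{il}/\mu_i+1/\mu_0)$, whose determinant is $1/(\mu_0\cdots\mu_n)$. Comparing \eqref{hess} with \eqref{FS} proves \eqref{det}.

By Lemma~\ref{lemSmooth}, the identities \eqref{det} and \eqref{dphi} and the inequality $\Hess\phi\geq0$ extend by continuity to all $\alpha$. Then \eqref{det} shows that $\Hess\phi>0$.

Finally, \eqref{dphi} gives $\psi=\frac12\sum_iv_i(L_i-1/\lambda)-\phi=-\frac1{2\lambda}\sum_iv_i$. By the second identity of \eqref{twoIdentities},
\[
-2\lambda\psi=\sum_i\log\mu_i+\sum_j\log h(\xi_j)-\sum_j\xi_j+\mathrm{const}.
\]
In view of \eqref{trace} and \eqref{det}, this is \eqref{MA}.
\end{proof}

\section{K\"ahler--Ricci solitons on weighted projective spaces}\label{sectWPS}

\subsection{General case}

\begin{proof}[Proof of Theorem~\ref{theoSpace}]
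Lemma~\ref{lemVector} provides $\alpha$. By Lemma~\ref{lemSmooth} and Proposition~\ref{propMain}, $\phi$ satisfies the hypotheses of Proposition~\ref{propAbreu} and solves \eqref{MA}. Hence $g_\phi$ extends to a K\"ahler--Ricci soliton on $\bcp^n_k$, which is the only one by Proposition~\ref{propUnique}. If the weights are distinct, so are the $\alpha_i$, and $g_\phi$ is orthotoric. If the weights are all equal, so are the $\alpha_i$. The $\xi_j$ are then constant, $\phi-\phi_o$ is affine, and $g_\phi$ is the Fubini--Study metric.

It remains to find the Hamiltonian $2$--form. When the $\alpha_i$ are distinct, \eqref{elliptic} and \eqref{trace} show that the form of Proposition~\ref{propACG} is
\[
\Phi_\alpha=\sum_{i,j=1}^n\frac{\mu_i\,\xi_j}{\xi_j-\alpha_i}\,d\xi_j\wedge dt_i
=\sum_{i=1}^n\bigl(\alpha_i\,d\mu_i-\mu_i\,d\am\bigr)\wedge dt_i .
\]
Use the last expression to define $\Phi_\alpha$ for all $\alpha$. On $\mathring\Delta\times\bR^n$, both $\Phi_\alpha$ and $g_\phi$ depend smoothly on $\alpha$. So, for every $\alpha$, the form $\Phi_\alpha$ has type $(1,1)$, satisfies \eqref{ham} and has trace \eqref{trace}. Its pull-back to $S$ is
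\[
\sum_{i=0}^n\alpha_i\,dL_i\wedge d\theta_i-d\am\wedge\sum_{i=0}^nL_i\,d\theta_i .
\]
This is smooth on all of $S$, because each $L_i\,d\theta_i$ is smooth on $\bC^{n+1}$. Thus $\Phi_\alpha$ extends to a Hamiltonian $2$--form on $M$. Unless all weights are equal, its trace is non-constant, so it is not parallel. In the remaining case, \eqref{FS} shows that the Fubini--Study metric is orthotoric in the elliptic coordinates of any vector $\beta$ with distinct entries, and we take $\Phi_\beta$ instead.
\end{proof}

To prove Theorem~\ref{theoPlane}, we only have to recognize the Calabi metric and write out the formulas. Applying \eqref{recursion} successively to $E(z)$, $E(\alpha_0,z)$, $E(\alpha_0,\alpha_1,z),\dots$ gives Newton's formula
\begin{equation}\label{newton}
p(z)h(z)=e^z-P(z),\qquad P(z)=\sum_{r=0}^nE(\alpha_0,\dots,\alpha_r)\prod_{i<r}(z-\alpha_i).
\end{equation}
So $P$ is the polynomial of degree $n$ which interpolates $e^z$ at $\alpha_0,\dots,\alpha_n$, counted with multiplicity. From now on $n=2$.

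\subsection{Calabi case}

Suppose that $k_0\neq k_1=k_2$. Then $\alpha_1=\alpha_2$ and $b:=\alpha_0-\alpha_1\neq0$. Put $x=\mu_1+\mu_2$ and $y=\mu_2/x$, so that $(x,xy)$ are affine coordinates. The roots of $q$ are $\alpha_1$ and $\xi=\alpha_1+bx$, and $R_1=R_2$. Therefore $\phi$ is the sum of $(\mu_1\log\mu_1+\mu_2\log\mu_2)/(2k_1)$ and a function of $x$. Since
\[
\frac{d\mu_1^2}{\mu_1}+\frac{d\mu_2^2}{\mu_2}=\frac{dx^2}{x}+\frac{x\,dy^2}{y(1-y)},
\]
the soliton is a Calabi metric with $B(y)=2k_1y(1-y)$. We have $d\mu_1\wedge d\mu_2=x\,dx\wedge dy$, and $h(\alpha_1)=k_1$ by \eqref{twoIdentities}. So \eqref{det} gives $A(x)=2x^2(1-x)h(\xi)=-2b^{-3}p(\xi)h(\xi)$. With $t,s$ the angle coordinates conjugate to $x,xy$, the soliton is
\begin{equation}\label{solCalabi}
\begin{gathered}
g=\frac{x\,dx^2}{A(x)}+\frac{x\,dy^2}{B(y)}+\frac{A(x)}{x}(dt+y\,ds)^2+xB(y)\,ds^2,\\
A(x)=\frac2{b^3}\bigl(P(\alpha_1+bx)-e^{\alpha_1+bx}\bigr),\qquad B(y)=2k_1y(1-y),
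\end{gathered}
\end{equation}
for $0<x,y<1$.

\subsection{Orthotoric case}

Suppose that the weights are distinct, and order them so that $\alpha_0<\alpha_1<\alpha_2$. Put $x=\xi_2$ and $y=\xi_1$, and let $t,s$ be the angle coordinates conjugate to $x+y,xy$. By Proposition~\ref{propMain} and \eqref{newton}, the soliton is
\begin{equation}\label{solOrtho}
\begin{gathered}
g=(x-y)\Bigl(\frac{dx^2}{A(x)}+\frac{dy^2}{B(y)}\Bigr)+\frac{A(x)(dt+y\,ds)^2+B(y)(dt+x\,ds)^2}{x-y},\\
A(x)=2\bigl(P(x)-e^x\bigr),\qquad B(y)=2\bigl(e^y-P(y)\bigr),
\end{gathered}
\end{equation}
for $\alpha_0<y<\alpha_1<x<\alpha_2$. This completes the proof of Theorem~\ref{theoPlane}.\qed

\begin{rem}
Section~\ref{sectSimplex} applies to arbitrary positive real weights. In that generality, \eqref{MA} is the equation for the transversal metric of a toric Sasaki--Ricci soliton on $S\cong S^{2n+1}$ with Reeb field $\sum k_i\partial/\partial\theta_i$; see~\cite{FOW} and \cite[\S7]{LTF}. Formula \eqref{potential} thus describes these solitons too.
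\end{rem}

\end{document}
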